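\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{theoremvar}{Theorem 1'}

\title{Induced matchings in graphs of degree at most $4$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Joos and Nguyen: apart
from $C_{2,5}$, every connected graph with $n\geq 2$ vertices and maximum degree
at most $4$ has an induced matching of size at least $n/9$. Only vertices of
degree $1$ are handled by a reduction. The rest is a single count, made on a
maximum induced matching whose edges have neighborhoods that overlap as little
as possible. The proof also yields a polynomial time algorithm.
\end{abstract}

\section{Introduction}

A matching in a graph $G$ is \emph{induced} if no edge of $G$ joins two
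different edges of the matching. The \emph{strong matching number} $\nu_s(G)$
is the number of edges in a largest induced matching. Computing it is NP-hard
\cite{SV82,Cameron89}, so it is natural to ask what can be guaranteed from the
order $n(G)$ and the maximum degree $\Delta$ alone.

For large $\Delta$ the answer was found by Joos \cite{Joos14}. A graph without
isolated vertices then satisfies
\[
 \nu_s(G)\geq
 \frac{n(G)}{(\lceil \Delta/2\rceil+1)(\lfloor \Delta/2\rfloor+1)},
\]
and this is best possible. Joos conjectured that only two connected graphs with
$\Delta\geq 3$ violate the inequality. One is $K_{3,3}$ with a subdivided edge.
The other is the $4$-regular graph $C_{2,5}$, which consists of five independent
sets of size $2$ in cyclic order, with consecutive sets completely joined. The
case $\Delta=3$ follows from the work of Joos, Rautenbach and Sasse
\cite{JRS14}.

The case $\Delta=4$ was settled in preprints of Nguyen \cite{Nguyen14} and of
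Joos \cite{Joos14b}, and the result was published in their joint paper
\cite{JN16}. It is related to a conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il,
by which the edges of a graph of maximum degree $4$ should split into $20$
induced matchings. The result confirms one consequence of that conjecture: some
induced matching contains at least a twentieth of the edges.

The purpose of this note is to give a simpler proof of the case $\Delta=4$.

\begin{theorem}[Joos and Nguyen]
\label{thm:main}
If $G$ is a connected graph with at least two vertices and maximum degree at
most $4$, then $\nu_s(G)\geq \frac{1}{9}n(G)$ unless $G=C_{2,5}$.
\end{theorem}

The proofs in \cite{Nguyen14} and \cite{Joos14b} exclude one local configuration
after another, in $11$ and $23$ claims respectively, until a minimal
counterexample has minimum degree at least $3$ and girth at least $5$. We
exclude only vertices of degree $1$. We then take a maximum induced matching and
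count the vertices of the whole graph at once. The count needs one property of
graphs with $\nu_s=1$, and it is there that the exception $C_{2,5}$ arises.

No outside result is used, but several ideas are borrowed. The edges that can
replace a given edge of a maximum induced matching form a graph with $\nu_s=1$.
This observation, combined with a double count of edges, underlies the local
search algorithm of Gotthilf and Lewenstein \cite{GL06} and its later analyses
\cite{Rautenbach15,FLR17}. Graphs with $\nu_s=1$ were studied by Chung,
Gy\'arf\'as, Tuza and Trotter \cite{CGTT90}, and Claims \ref{clm:triangle} and
\ref{clm:trianglefree} are modeled on their results on dominating cliques and
blown-up $5$-cycles. Deleting the neighborhood of a pendant edge is also a step
in \cite{Nguyen14,Joos14b}, and the weights $1/d(z)$ in Claim \ref{clm:leaf} come
from \cite{Joos14}. What we add is the choice of a matching of minimum overlap
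and the resulting inequality (\ref{eq:nine}), which makes the count sharp.

\section{Proof of the main theorem}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$,
and put $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. Degrees in a subgraph $H$ are
written $d_H(v)$. For an edge $e=uv$ let $N[e]=N(u)\cup N(v)$, a set that
contains $u$ and $v$. For a set $M$ of edges let $N[M]=\bigcup_{e\in M}N[e]$, and
define the \emph{overlap} of $M$ as
\[
 \phi(M)=\sum_{e\in M}|N[e]|-|N[M]|.
\]
Finally, $\delta(G)$ is the minimum degree of $G$ and $i(G)$ is its number of
isolated vertices.

In a graph of maximum degree at most $4$, a copy of the $4$-regular graph
$C_{2,5}$ must be a whole component. It is therefore enough to prove the
following statement.

\begin{theoremvar}
If $G$ has maximum degree at most $4$ and contains no copy of $C_{2,5}$, then
$n(G)-i(G)\leq 9\nu_s(G)$.
\end{theoremvar}

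Assume that this is false, and let $G$ be a counterexample with the fewest
vertices. Then $G$ has no isolated vertex and $n(G)>9\nu_s(G)$. We will establish
two facts:
\begin{enumerate}
 \item[(A)] \emph{$\delta(G)\geq 2$.}
 \item[(B)] \emph{Every subgraph $H$ of $G$ with $\nu_s(H)=1$ and $i(H)=0$ has
 an edge $xy$ such that $n(H)\leq d_H(x)+d_H(y)+1$.}
\end{enumerate}

We begin by deriving a contradiction from (A) and (B). Among the maximum induced
matchings of $G$, choose $M$ with $\phi(M)$ minimum. For $e\in M$ let
$X_e=N[M-e]$, and let $H_e$ be obtained from $G-X_e$ by deleting its isolated
vertices. Then $e$ is an edge of $H_e$. Adding any induced matching of $H_e$ to
$M-e$ gives an induced matching of $G$, so $\nu_s(H_e)=1$. Moreover, every edge
$f$ of $H_e$ satisfies
\[
 \phi(M-e+f)=\phi(M-e)+|N[f]\cap X_e|.
\]
By the choice of $M$, the edge $e$ therefore minimizes $|N[f]\cap X_e|$ over the
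edges $f$ of $H_e$. Comparing $e$ with the edge $f=xy$ given by (B), we get
\begin{equation}
\label{eq:nine}
 |N[e]\cap X_e|\leq |N[f]\cap X_e|
 \leq \bigl(4-d_{H_e}(x)\bigr)+\bigl(4-d_{H_e}(y)\bigr)\leq 9-n(H_e).
\end{equation}
Let $Q$ be the set of vertices that lie in $N[e]$ for at least two edges
$e\in M$. Each vertex of $Q$ belongs to at least two of the sets $N[e]\cap X_e$,
so summing (\ref{eq:nine}) over $M$ gives
\begin{equation}
\label{eq:sum}
 \sum_{e\in M}n(H_e)+2|Q|\leq 9|M|.
\end{equation}

Let $R$ be the set of vertices that lie neither in $Q$ nor in any $H_e$. We
check that all neighbors of a vertex $r\in R$ lie in $Q$. First,
$r\notin N[M]$. Otherwise $r\in N[e]$ for exactly one $e\in M$, so $r$ lies
outside $X_e$ and is adjacent to an end of $e$, which puts $r$ in $H_e$. Now
suppose that $r$ has a neighbor $s\notin Q$. Then $s\in N[e]$ for at most one
$e\in M$, so $s\notin X_e$ for some $e\in M$. As $r\notin X_e$ too, $rs$ is an
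edge of $H_e$, contrary to $r\in R$.

By (A), each vertex of $R$ thus has at least two neighbors in $Q$. Each vertex of
$Q$ is adjacent to ends of two different edges of $M$, so it has at most two
neighbors in $R$. Hence $|R|\leq |Q|$, and (\ref{eq:sum}) yields the
contradiction
\[
 n(G)\leq \sum_{e\in M}n(H_e)+|Q|+|R|\leq 9|M|=9\nu_s(G).
\]

It remains to prove (A) and (B).

\begin{claim}
\label{clm:leaf}
Statement \emph{(A)} holds.
\end{claim}

\begin{proof}
Call a vertex of degree $1$ an \emph{end-vertex} and its neighbor a
\emph{support}. If $v$ is a support, then an edge from $v$ to an end-vertex can
be added to any induced matching of $G-N[v]$. The minimality of $G$ gives
$n(G)>9\nu_s(G)\geq 9+n(G)-5-i(G-N[v])$, so
\begin{equation}
\label{eq:five}
 i(G-N[v])\geq 5\quad\text{for every support $v$.}
\end{equation}

Suppose that $G$ has an end-vertex. Choose a support $v$ adjacent to as many
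end-vertices as possible, say $k$. Let $W$ be the set of its other neighbors, so
that $|W|\leq 4-k$. Let $I$ be the set of isolated vertices of $G-N[v]$. All
neighbors of vertices of $I$ lie in $W$.

A support $w\in W$ has at most two neighbors in $I$. Indeed, otherwise
$N[w]\subseteq I\cup\{v,w\}$. In $G-N[w]$, each remaining vertex of $I$ then
still has its neighbors in $W\setminus\{w\}$, and each vertex outside
$N[v]\cup I$ still has a neighbor outside $N[v]\cup I$. So the isolated vertices
of $G-N[w]$ all lie in $N(v)$, which contradicts (\ref{eq:five}) for $w$.

Let each $z\in I$ send $1/d(z)$ to each of its neighbors, so that $W$ receives
$|I|$ in total. A vertex of $W$ that is not a support receives at most
$3\cdot\frac12$. A support receives at most $2$, and at most $1+\frac12$ if
$k=1$. Thus $|I|\leq 3\cdot\frac32$ if $k=1$, and $|I|\leq 2\cdot 2$ if
$k\geq 2$. Both contradict (\ref{eq:five}).
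\end{proof}

Now let $H$ be as in (B). In the next two proofs, all neighborhoods and degrees
are taken in $H$. Since $\nu_s(H)=1$, any two edges $e,f$ of $H$, disjoint or
not, have the following property:
\begin{equation}
\label{eq:join}
 \text{\em some end of $e$ is adjacent to some end of $f$.}
\end{equation}
In particular, the set $Z(e)=V(H)\setminus N[e]$ is independent for every
edge~$e$.

\begin{claim}
\label{clm:triangle}
Statement \emph{(B)} holds if $H$ contains a triangle.
\end{claim}

\begin{proof}
Choose a triangle $abc$ for which the set $D$ of vertices adjacent to none of
$a,b,c$ is smallest. Let $z\in D$ and let $y$ be any neighbor of $z$. Applying
(\ref{eq:join}) to $yz$ and each edge of the triangle shows that $y$ is adjacent
to at least two of $a,b,c$.

In fact $y$ is adjacent to all three. Suppose, say, that $y$ is adjacent to $a$
and $b$ but not to $c$. For $x\in N(c)$, applying (\ref{eq:join}) to $cx$ and
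$yz$ shows that $x$ is adjacent to $y$ or to $z$. In the latter case $x$ is
adjacent to $a$ or $b$, by the previous paragraph. So $N(a)\cup N(b)\cup N(y)$
contains $N(c)$ as well as $z$, and the triangle $aby$ contradicts the choice of
$abc$. Hence $N(y)=\{a,b,c,z\}$.

Every vertex of $Z(ab)$ lies in $N(c)$ or in $D$. Map it to itself in the first
case and to one of its neighbors in the second. An image $y$ of the second kind
lies outside $Z(ab)$ and has just one neighbor in $D$. So we have an injection
from $Z(ab)$ into $N(c)\setminus\{a,b\}$, and $|Z(ab)|\leq 2$. Since $a$ and $b$
have a common neighbor,
\[
 n(H)=|N[ab]|+|Z(ab)|\leq \bigl(d(a)+d(b)-1\bigr)+2.\qedhere
\]
\end{proof}

\begin{claim}
\label{clm:trianglefree}
Statement \emph{(B)} holds if $H$ contains no triangle.
\end{claim}

\begin{proof}
Suppose not. Then $|Z(e)|\geq 2$ for every edge $e$. We will find a copy of
$C_{2,5}$ in $H$.

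Choose an edge $c_0c_1$ with $d(c_0)+d(c_1)$ maximum, a vertex
$c_3\in Z(c_0c_1)$, and a neighbor $c_2$ of $c_3$. By (\ref{eq:join}) and
symmetry we may assume that $c_2$ is adjacent to $c_1$, and hence not to $c_0$.
As $d(c_2)\leq d(c_0)$ and $c_3\in N(c_2)\setminus N(c_0)$, there is a vertex
$c_4\in N(c_0)\setminus N(c_2)$. Applying (\ref{eq:join}) to $c_2c_3$ and
$c_4c_0$ shows that $c_3c_4$ is an edge. Since $H$ has no triangle, the closed
walk $C=c_0c_1c_2c_3c_4$ is an induced $5$-cycle. With indices modulo $5$, put
$Z_j=Z(c_{j+2}c_{j+3})$. This is an independent set containing $c_j$.

We show that the neighbors on $C$ of any $x\in Z_j$ are exactly $c_{j-1}$ and
$c_{j+1}$. It is adjacent to none of $c_j,c_{j+2},c_{j+3}$. If $x$ had no
neighbor on $C$, then by (\ref{eq:join}) a neighbor of $x$ would be adjacent to
an end of every edge of the odd cycle $C$, and so to two consecutive vertices of
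$C$, giving a triangle. By symmetry we may thus assume that $x$ is adjacent to
$c_{j+1}$. Applying (\ref{eq:join}) to $xc_{j+1}$ and $c_{j-2}c_{j-1}$ shows that
$x$ is also adjacent to $c_{j-1}$.

It follows that $Z_0,\dots,Z_4$ are pairwise disjoint. It also follows that for
$x\in Z_j$ and $y\in Z_{j+1}$, the edges $xc_{j-1}$ and $yc_{j+2}$ can satisfy
(\ref{eq:join}) only if $x$ is adjacent to $y$. So $Z_j$ is completely joined to
$Z_{j+1}$ for every $j$. As each $Z_j$ has at least two vertices, $H$ contains
$C_{2,5}$, contrary to the assumption on $G$.
\end{proof}

This completes the proof of Theorem 1', and hence of Theorem \ref{thm:main}.

\medskip

The constant $\frac19$ cannot be improved: a triangle with two end-vertices
attached to each of its vertices has order $9$ and strong matching number $1$
\cite{Joos14}.

The proof also gives a polynomial time algorithm. Discard isolated vertices
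whenever they appear. As long as there is an end-vertex, the argument that
refutes (\ref{eq:five}) shows that some support $v$ has $i(G-N[v])\leq 4$. Output
a pendant edge at $v$ and delete $N[v]$, which costs at most $9$ vertices in
all. If a nonempty graph remains, it has minimum degree at least $2$. Let $M$
consist of any one of its edges. While possible, replace some $e\in M$ either by
an induced matching of $H_e$ of size $2$, or by an edge of $H_e$ that lowers
$\phi(M)$. Since $\phi(M)$ is an integer between $0$ and $8|M|$, this stops after
$O(n(G)^2)$ replacements. Our count used only that no such replacement exists,
so the remaining graph has at most $9|M|$ vertices. Together with the pendant
edges, $M$ is an induced matching of the required size.

\end{document}
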